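\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,geometry,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\ind}{\mathbf{1}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[The dynamical Shubin--Vakilian--Wolff principle]{The density threshold in the dynamical Shubin--Vakilian--Wolff uncertainty principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H=-\Delta+V$ on $L^2(\R^d)$, with $V$ real and bounded. We determine how dense the sets $\cO_1,\dots,\cO_k$ must be for
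\[
\|f\|_{L^2}\le C\sum_{i=1}^k\|e^{-it_iH}f\|_{L^2(\cO_i)}
\]
to hold at given distinct times $t_1,\dots,t_k$. Density is measured in the balls $B(x,\kappa/|x|)$, with $\kappa$ small and $|x|$ large. The inequality holds if the densities add up to more than one. If they add up to at most one, there are counterexamples for every $V$ and every choice of times. In particular, the Shubin--Vakilian--Wolff inequality survives the addition of arbitrary bounded sets, with a fixed thinness threshold, and every thinness below one is admissible when enough times are used.
\end{abstract}

\maketitle

\section{Introduction}

Let $\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$. Two sets $E,F\subset\R^d$ form a \emph{strongly annihilating pair} if
\begin{equation}\label{eq:static}
\|f\|_{L^2}\le C\big(\|f\|_{L^2(E^c)}+\|\widehat f\|_{L^2(F^c)}\big)
\qquad\text{for all } f\in L^2(\R^d).
\end{equation}
Any two sets of finite measure have this property \cite{AB,Be}; see \cite{Na,Ja} for bounds on $C$. Shubin, Vakilian and Wolff \cite{SVW} found a large class of pairs of infinite measure. Call $E$ \emph{$\varepsilon$-thin} if
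\[
|E\cap B(x,\rho(x))|\le\varepsilon|B(x,\rho(x))|\quad\text{for all }x,
\qquad \rho(x)=\min(1,1/|x|).
\]
They proved \eqref{eq:static} for $\varepsilon$-thin sets when $\varepsilon$ is small, and asked whether every $\varepsilon<1$ is admissible.

Kovrizhkin \cite{Ko} extended their theorem to other radii. Ghobber and Jaming \cite{GJ} showed that bounded sets may be added to $E$ and $F$, at the price of an $\varepsilon$ which depends on their size. Recently M.~Wang and Y.~Wang \cite{WW} answered the question of \cite{SVW} in the negative. For the radius $\min(1,\kappa/|x|)$ they showed that the critical density is at most $1/2$, and that it tends to $1/2$ as $\kappa\to0$.

Because of the identity
\begin{equation}\label{eq:free}
|e^{\frac i2\Delta}f|=(2\pi)^{-d/2}\,\big|\big(e^{\frac i2|\cdot|^2}f\big)^{\wedge}\big|,
\end{equation}
inequality \eqref{eq:static} says that a free Schr\"odinger wave can be observed at two instants \cite{WWZ}. The \emph{dynamical} problem is to decide when
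\begin{equation}\label{eq:obs}
\|f\|_{L^2}\le C\sum_{i=1}^k\|e^{-it_iH}f\|_{L^2(\cO_i)}
\qquad\text{for all } f\in L^2(\R^d),
\end{equation}
where $H=-\Delta+V$. With a potential, and for $k=2$, this was studied by Huang and Soffer \cite{HS} and by D'Ancona and Fiorletta \cite{DF}. In those works the unobserved sets $\cO_i^c$ are bounded or of finite measure. Thin unobserved sets were considered by Le~Balc'h and Yu \cite{LY}. Their two-time theorem rests on \eqref{eq:free}, so it concerns $V=0$, and it requires the density of $\cO_i$ to be close to one everywhere.

This leaves the density problem open for \eqref{eq:obs}: how much of space must be observed? To our knowledge no positive result for thin sets was available when $V\ne0$, and the threshold was unknown for $k\ge3$ even when $V=0$. We find the threshold for all bounded potentials and all $k$.

\medskip
\noindent\textbf{Definition.} A measurable set $\cO\subset\R^d$ is \emph{$(\gamma,\kappa,R)$-thick} if
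\[
|\cO\cap B(x,\kappa/|x|)|\ge\gamma\,|B(x,\kappa/|x|)|\qquad\text{whenever }|x|\ge R.
\]
It has \emph{fine density} $\gamma$ if, for every $\kappa>0$, the ratio of these two volumes tends to $\gamma$ as $|x|\to\infty$.

\medskip
Throughout, $d\ge1$, $V\in L^\infty(\R^d;\R)$ and $t_1<\dots<t_k$.

\begin{theorem}[Observability above the threshold]\label{th:main}
Let $\gamma_1,\dots,\gamma_k\in(0,1]$ satisfy $\gamma_1+\dots+\gamma_k>1$. There is $\kappa_0\in(0,1]$, depending only on $d$, $\|V\|_{L^\infty}$, the $t_i$ and the $\gamma_i$, with the following property. For every $\kappa\in(0,\kappa_0]$ and $R>0$ there is a constant $C$ such that \eqref{eq:obs} holds for all $(\gamma_i,\kappa,R)$-thick sets $\cO_i$.
\end{theorem}

\begin{theorem}[Failure up to the threshold]\label{th:sharp}
Let $\gamma_1,\dots,\gamma_k\in(0,1]$ satisfy $\gamma_1+\dots+\gamma_k\le1$. There are radial sets $\cO_i$ of fine density $\gamma_i$ for which \eqref{eq:obs} fails. They can be chosen to contain any given ball centred at the origin.
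\end{theorem}

Thus \eqref{eq:obs} holds for all sets of fine densities $\gamma_1,\dots,\gamma_k$ if and only if $\sum\gamma_i>1$. The threshold does not depend on the dimension, the times or the potential. No regularity or decay of $V$ is needed, and the sets $\cO_i$ may miss an arbitrarily large ball.

The case $V=0$ has two consequences for thin sets in the original sense of \cite{SVW}. The first removes the dependence of $\varepsilon$ on the bounded parts in \cite{GJ}.

\begin{corollary}[Bounded cores]\label{co:cores}
There is $\varepsilon_d>0$ such that, for all $R>0$ and all $\varepsilon_d$-thin sets $E,F$, the pair $E\cup B(0,R)$, $F\cup B(0,R)$ is strongly annihilating, with a constant depending only on $d$ and $R$.
\end{corollary}

The second shows that the question of \cite{SVW} has a positive answer if enough snapshots replace the pair $f,\widehat f$.

\begin{corollary}[Every thinness below one]\label{co:svw}
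Let $0<\varepsilon<1$. If $k(1-\varepsilon)>1$, there are $\tau,C>0$, depending only on $d,\varepsilon,k$, such that
\[
\|f\|_{L^2}\le C\sum_{j=1}^k\|e^{ij\tau\Delta}f\|_{L^2(E_j^c)}
\]
for all $f\in L^2$ and all $\varepsilon$-thin sets $E_1,\dots,E_k$. If $k(1-\varepsilon)<1$, then for any $k$ distinct times the corresponding inequality fails for some $\varepsilon$-thin sets.
\end{corollary}

In the language of control theory, \eqref{eq:obs} says that the map $(\nu_i)\mapsto\sum e^{it_iH}\nu_i$ from $\bigoplus L^2(\cO_i)$ to $L^2$ is onto. So any state can be steered to any other by $k$ impulses supported in the sets $\cO_i$. One can also observe on a rough set of times, however small the density is.

\begin{corollary}[Measurable sets of times]\label{co:time}
Let $\cO$ have positive fine density and let $I\subset\R$ have positive measure. Then
\[
\|f\|_{L^2}^2\le C\int_I\|e^{-itH}f\|_{L^2(\cO)}^2\,dt\qquad\text{for all }f\in L^2.
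\]
\end{corollary}

\begin{remark}
The constant $C$ in Theorem~\ref{th:main} comes from a compactness argument and is not explicit. The theorem concerns small $\kappa$. It does not determine the critical density for two prescribed times and a prescribed $\kappa$, a question raised in \cite{WW}.
\end{remark}

The threshold has a simple explanation. A function which vanishes on a set of fine density $\gamma$ has, up to a compact error, a fraction at least $\gamma$ of its mass in the region $|\xi|\gg|x|$ of phase space. A high frequency particle can be in that region at only one of the times $t_i$. The second statement is not obvious for rough $V$, and it is proved in Section~\ref{sec:focus}. In Section~\ref{sec:compact} we run the count with frequency weights, which gives both compactness and regularity. Theorem~\ref{th:main} and the corollaries follow in Section~\ref{sec:proof}, and Theorem~\ref{th:sharp} is proved in Section~\ref{sec:free}.

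Several ingredients have earlier sources. The splitting of phase space by the size of $|\xi|/|x|$ goes back to \cite{SVW} and is used in \cite{WW}. Gaining regularity by comparing weights in $x$ and $\xi$ is in the spirit of \cite{KNS}. Our last step is the compactness--uniqueness method \cite{BLR}: the unobserved solutions form a finite dimensional space, and an operator commuting with the flow produces an eigenfunction in it. For two-time inequalities this was done in \cite{DF} with the wave propagators of $H$. These do not preserve thin supports, so we use $H$ itself. The idea of building counterexamples from chirps that generate a free group is taken from \cite{WW}, where $V=0$, $k=2$ and the chirps are quadratic.

We write $\|\cdot\|$ for the $L^2$ norm and for operator norms, $U(t)=e^{-itH}$ and $H_0=-\Delta$. Adding a constant to $V$ changes $U(t)$ by a phase only, so we assume from now on that
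\[
0\le V\le\Lambda .
\]

\section{Absence of refocusing}\label{sec:focus}

We measure concentration in the region $|\xi|\gg\jp x$ by the smallness of
\[
\cN(g)=\|g\|_{H^{-1}}+\sum_{l=1}^d\|x_lg\|_{H^{-1}} .
\]

\begin{theorem}\label{th:focus}
Given $T\ne0$ and $\varepsilon>0$, there is $\delta=\delta(d,\Lambda,T,\varepsilon)>0$ such that $|\jp{U(T)g,g'}|\le\varepsilon$ whenever $\|g\|,\|g'\|\le1$ and $\cN(g),\cN(g')\le\delta$.
\end{theorem}

We begin with waves of a single speed.

\begin{lemma}\label{le:shell}
Let $T>0$, $\lambda_n\to\infty$, and $H_n=-\Delta+V_n$ with $0\le V_n\le\Lambda$. Suppose that $g_n\in H^2$ satisfy
\[
\|g_n\|=1,\qquad \|xg_n\|=o(\lambda_n),\qquad \|(\Delta+\lambda_n^2)g_n\|=o(\lambda_n^2).
\]
Then $\|e^{-iTH_n}g_n\|_{L^2(|x|\le T\lambda_n)}\to0$.
\end{lemma}

\begin{proof}
It suffices to prove the claim along a subsequence. Put $h=\lambda_n^{-2}$, $\widetilde V_n(y)=V_n(\lambda_ny)$ and
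\[
v_n(t,y)=\lambda_n^{d/2}(e^{-itH_n}g_n)(\lambda_ny),
\qquad\text{so that}\qquad
i\partial_tv_n=-h\Delta v_n+\widetilde V_nv_n .
\]
Let $a^w=a^w(y,hD_y)$ denote Weyl quantization; we use its basic properties from \cite[Chapters 4 and 5]{Zw}. For a real smooth symbol $a(t,y,\eta)$ with compact support in $(y,\eta)$, we have the exact identity
\begin{equation}\label{eq:wigner}
\frac{d}{dt}\jp{a^wv_n,v_n}
=\jp{(\partial_ta+2\eta\cdot\nabla_ya)^wv_n,v_n}-2\operatorname{Im}\jp{a^wv_n,\widetilde V_nv_n}.
\end{equation}
The right side is bounded uniformly in $n$. By the Arzel\`a--Ascoli theorem we may assume that $v_n(t)$ has a semiclassical measure $\mu_t$ for every $t\in[0,T]$, depending weakly continuously on $t$.

The norm $\|(H_n-\lambda_n^2)e^{-itH_n}g_n\|$ is constant in time, so $\|(h^2\Delta+1)v_n(t)\|\to0$ uniformly in $t$. Moreover
\[
\|yv_n(t)\|\le\|yv_n(0)\|+2t\sup_s\|h\nabla v_n(s)\|\le C .
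\]
No mass escapes to infinity in $y$ or in $\eta$. Hence $\mu_t$ is a probability measure carried by $\{|\eta|=1\}$, and $\|b^wv_n(t)\|^2\to\int|b|^2d\mu_t$ for every smooth $b$ which is bounded together with its derivatives. Let
\[
\Gamma_t=\{(2t\eta,\eta):|\eta|=1\},\qquad m(t)=1-\mu_t(\Gamma_t).
\]
Since $\|yv_n(0)\|\to0$, we have $m(0)=0$. We shall prove that $m\equiv0$.

\emph{Step 1: on the sphere $|y|=2t$ the wave is outgoing.} Let $\psi(y,\eta)\ge0$ be a test function vanishing near $y=0$, and let $s>0$. Take $a=\psi\tanh\frac{|y|-2t}{s}$ in \eqref{eq:wigner}, integrate over $[0,T]$ and let $n\to\infty$. The boundary terms, the potential term and the term containing $\nabla_y\psi$ are bounded independently of $s$. Therefore
\[
\frac2s\int_0^T\!\!\int\psi\,\tanh'\Big(\frac{|y|-2t}{s}\Big)\Big(1-\frac{\eta\cdot y}{|y|}\Big)\,d\mu_t\,dt\le C_\psi .
\]
The integrand is nonnegative, because $|\eta|=1$. Restrict the inner integral to $|y|=2t$ and let $s\to0$. Since $\psi$ is arbitrary, we get
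\begin{equation}\label{eq:outgoing}
\mu_t\big(\{|y|=2t\}\setminus\Gamma_t\big)=0\qquad\text{for a.e. }t\in[0,T].
\end{equation}

\emph{Step 2: a Gronwall inequality.} Let $q\in C_c^\infty(\R^{2d})$ satisfy $0\le q\le1$ and $q=1$ on $\Gamma_0$. Set $q_t(y,\eta)=q(y-2t\eta,\eta)$. For this symbol the transport term in \eqref{eq:wigner} vanishes. As $\jp{v_n,\widetilde V_nv_n}$ is real,
\[
\frac d{dt}\jp{q_t^wv_n,v_n}=2\operatorname{Im}\jp{(1-q_t^w)v_n,\widetilde V_nv_n}.
\]
Fix a time $t$ for which \eqref{eq:outgoing} holds. Let $\beta\in C_c^\infty(\R^d)$ satisfy $0\le\beta\le1$ and $\beta=1$ on $|y|=2t$. Multiplication by $\beta$ commutes with $\widetilde V_n$, so
\[
|\jp{(1-q_t^w)v_n,\widetilde V_nv_n}|
\le\Lambda\|\beta(1-q_t^w)v_n\|+\Lambda\|(1-q_t^w)v_n\|\,\|(1-\beta)v_n\| .
\]
Both $1-q_t$ and $1-\beta$ vanish on $\Gamma_t$. Hence the upper limit of the right side is at most
\[
\Lambda\Big(\int\beta^2(1-q_t)^2d\mu_t\Big)^{1/2}+\Lambda\,m(t).
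\]
When the support of $\beta$ shrinks to the sphere, the first term tends to zero by \eqref{eq:outgoing}. Fatou's lemma now gives
\[
\int(1-q_t)\,d\mu_t\le2\Lambda\int_0^tm(s)\,ds\qquad\text{for every }t\in[0,T].
\]
Shrinking the support of $q$ to $\Gamma_0$, we obtain $m(t)\le2\Lambda\int_0^tm$. So $m\equiv0$. In particular $\mu_T$ is carried by $\{|y|=2T\}$, and $\|v_n(T)\|_{L^2(|y|\le T)}\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:focus}]
Exchanging $g$ and $g'$ if necessary, assume $T>0$. We claim that there is $\sigma=\sigma(d,\Lambda,T,\varepsilon)\in(0,1)$ such that
\begin{equation}\label{eq:window}
|\jp{U(T)g,g'}|\le\varepsilon\|g\|\|g'\|+\frac{\|xg\|\|g'\|+\|g\|\|xg'\|}{\sigma\lambda}
\end{equation}
whenever $\lambda\ge1/\sigma$ and $\widehat g$ is supported in $\{||\xi|-\lambda|\le\sigma\lambda\}$. Otherwise, taking $\sigma=1/n$, we find $\lambda_n\ge n$, potentials $V_n$ and unit vectors $g_n,g_n'$ which violate \eqref{eq:window}. The left side is at most $1$, so $\|xg_n\|,\|xg_n'\|\le\lambda_n/n$. Then Lemma~\ref{le:shell} applies to $g_n$, while $\|g_n'\|_{L^2(|x|\ge T\lambda_n)}\to0$. The left side therefore tends to zero. This is a contradiction, since it exceeds $\varepsilon$.

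Choose a real $\phi\in C_c^\infty(-1,1)$ with $\sum_{m\in\Z}\phi(s-m)^2=1$, and put
\[
\phi_m(E)=\phi(\sigma^{-1}\log E-m),\qquad\lambda_m=e^{\sigma m/2},
\]
with $\phi_m(E)=0$ for $E\le0$. The function $\phi_m(|\xi|^2)$ is supported where $||\xi|-\lambda_m|\le\sigma\lambda_m$. Since $\phi_m(E)=\phi_0(E/\lambda_m^2)$, Fourier inversion and Duhamel's formula give
\[
\|\phi_m(H)-\phi_m(H_0)\|\le C_\sigma\Lambda\lambda_m^{-2}.
\]
Fix $m_0$ so large that $\lambda_{m_0}\ge1/\sigma$ and $2C_\sigma\Lambda\sum_{m\ge m_0}\lambda_m^{-2}\le\varepsilon$.

Now let $\|g\|,\|g'\|\le1$ and $\cN(g),\cN(g')\le\delta$. The function $\psi=1-\sum_{m\ge m_0}\phi_m^2$ has bounded support in $[0,\infty)$, and $H\ge H_0$. Hence
\[
\|\psi(H)g\|\le C\|(1+H)^{-1/2}g\|\le C\|g\|_{H^{-1}}\le C\delta .
\]
With $g_m=\phi_m(H_0)g$ and $g_m'=\phi_m(H_0)g'$, it follows that
\[
|\jp{U(T)g,g'}|\le C\delta+\varepsilon+\sum_{m\ge m_0}|\jp{U(T)g_m,g_m'}| .
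\]
We have $\sum\|g_m\|^2\le1$. Also, $x_lg_m$ is the sum of $\phi_m(H_0)(x_lg)$ and of a Fourier multiplier applied to $g$. This multiplier is bounded uniformly in $m\ge m_0$ and is supported in the same annulus as $\phi_m(|\xi|^2)$. The annuli have bounded overlap, so
\[
\sum_{m\ge m_0}\lambda_m^{-2}\|xg_m\|^2\le C\cN(g)^2\le C\delta^2 .
\]
The same bounds hold for $g'$. By \eqref{eq:window} and the Cauchy--Schwarz inequality, $|\jp{U(T)g,g'}|\le2\varepsilon+C\delta$, where $C=C(d,\Lambda,T,\varepsilon)$. This proves the theorem, after renaming $\varepsilon$.
\end{proof}

We shall apply this to a concrete phase space cutoff. Fix a real $\chi\in C_c^\infty((-1,1)^d)$ such that $\chi_j=\chi(\cdot-j)$ satisfy $\sum_{j\in\Z^d}\chi_j^2=1$, and let $I_j=j+[-1,1]^d$. For $K\ge1$, let $\Pi_j=\Pi_j^K$ be the Fourier projection onto $\{|\xi|>K\jp j\}$. Define a contraction
\[
Q_K:L^2\to\ell^2(\Z^d;L^2),\qquad Q_Kf=(\Pi_j\chi_jf)_{j\in\Z^d}.
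\]

\begin{corollary}\label{co:orth}
We have $\cN(Q_K^*g)\le C_dK^{-1}\|g\|$. For $t\ne0$, $\|Q_KU(t)Q_K^*\|\to0$ as $K\to\infty$, uniformly over $0\le V\le\Lambda$. Consequently, for every $\theta>0$ there is $K\ge1$, depending only on $d,\Lambda,\theta$ and the $t_i$, such that
\begin{equation}\label{eq:orth}
\sum_{i=1}^k\|Q_KU(t_i)v\|^2\le(1+\theta)\|v\|^2\qquad\text{for all }v\in L^2 .
\end{equation}
\end{corollary}

\begin{proof}
For $p\in\{1,x_1,\dots,x_d\}$ and a test function $\psi$,
\[
|\jp{p\,Q_K^*g,\psi}|\le\sum_j\|g_j\|\frac{\|\nabla(p\chi_j\psi)\|}{K\jp j}
\le\frac CK\sum_j\|g_j\|\,\|\psi\|_{H^1(I_j)}\le\frac CK\|g\|\,\|\psi\|_{H^1}.
\]
This is the first claim, and the second follows from Theorem~\ref{th:focus}. Finally, let $Sv=(Q_KU(t_i)v)_{i\le k}$. The blocks of $SS^*$ are $Q_KU(t_i-t_{i'})Q_K^*$. The diagonal ones are contractions and the others tend to zero, which gives \eqref{eq:orth}.
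\end{proof}

\section{Compactness of poorly observed solutions}\label{sec:compact}

In this section $\sum\gamma_i>1$. Fix $\theta>0$ so small that the numbers $\gamma_i'=\gamma_i-3\theta$ are positive and
\begin{equation}\label{eq:gap}
\gamma_1'+\dots+\gamma_k'>1+\theta .
\end{equation}
Fix $K$ as in \eqref{eq:orth}, set $\kappa_0=\theta/K$, and let $0<\kappa\le\kappa_0$ and $R>0$. Constants may depend on all these parameters, but not on the particular thick sets.

\begin{lemma}\label{le:fraction}
There is $j_0$ such that the following holds for $|j|\ge j_0$. If $\cO$ is $(\gamma_i,\kappa,R)$-thick and $\varphi\in L^2$ vanishes outside $I_j\setminus\cO$, then
\[
\|\Pi_j\varphi\|^2\ge\gamma_i'\|\varphi\|^2 .
\]
\end{lemma}

\begin{proof}
Let $E=I_j\setminus\cO$ and $\rho=\kappa/(|j|-\sqrt d-1)$, with $|j|$ large. If $B(x,\rho)$ meets $I_j$, then $||x|-|j||\le\sqrt d+1$. So $|x|\ge R$, the ball contains $B(x,\kappa/|x|)$, and the ratio of the two radii tends to $1$ as $|j|\to\infty$. Thus, for large $|j|$, the function $b=\ind_{B(0,\rho)}/|B(0,\rho)|$ satisfies
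\[
\ind_E*b\le1-\gamma_i+\theta/2\quad\text{everywhere},
\qquad\text{and also}\qquad 2\rho K\jp j\le5\theta/2 .
\]
Let $g=(1-\Pi_j)\varphi$. Then
\[
\big\||g|^2-|g|^2*b\big\|_{L^1}\le\rho\big\|\nabla|g|^2\big\|_{L^1}\le2\rho K\jp j\|g\|^2 .
\]
It follows that
\[
\|g\|_{L^2(E)}^2\le\int(\ind_E*b)|g|^2+\tfrac52\theta\|g\|^2\le(1-\gamma_i')\|g\|^2 .
\]
Since $\|g\|^2=\jp{\varphi,g}\le\|\varphi\|\|g\|_{L^2(E)}$, we conclude that $\|g\|^2\le(1-\gamma_i')\|\varphi\|^2$.
\end{proof}

This inequality is preserved by increasing frequency weights. For $M\ge1$ let
\[
w_M(s)=\frac{Ms}{M+s},\qquad W_M=w_M(H_0).
\]
The function $w_M$ is increasing on $[0,\infty)$. It satisfies $w_M(s)\le\min(s,M)$, and $w_M(s)\ge M/2$ for $s\ge M$. By the resolvent identity,
\begin{equation}\label{eq:resolvent}
\|w_M(H)-W_M\|=M^2\|(M+H)^{-1}V(M+H_0)^{-1}\|\le\Lambda .
\end{equation}
Next let $G=M(M+H_0)^{-1}$, so that $\|G\|\le1$ and $[W_M,\chi_j]=G[H_0,\chi_j]G$. We have $\|\nabla Gu\|^2=\jp{W_Mu,Gu}\le\|W_Mu\|\|u\|$, and the cubes $I_j$ have bounded overlap. Hence
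\begin{equation}\label{eq:commutator}
\Big(\sum_j\|[W_M,\chi_j]u\|^2\Big)^{1/2}\le C\|Gu\|_{H^1}\le C\big(\|u\|+\|W_Mu\|^{1/2}\|u\|^{1/2}\big),
\end{equation}
with $C$ independent of $M$.

\begin{lemma}\label{le:weighted}
If $\|u\|\le1$ and $u$ vanishes on a $(\gamma_i,\kappa,R)$-thick set, then for all $M\ge1$
\[
\|Q_KW_Mu\|\ge\sqrt{\gamma_i'}\,\|W_Mu\|-C\big(1+\|W_Mu\|^{1/2}\big),
\]
with $C$ independent of $M$.
\end{lemma}

\begin{proof}
Write $\varphi_j=\chi_ju$ and $c_j=w_M(K^2\jp j^2)$. For $|j|\ge j_0$, monotonicity of $w_M$ and Lemma~\ref{le:fraction} give
\begin{align*}
\gamma_i'\|(1-\Pi_j)W_M\varphi_j\|^2&\le\gamma_i'c_j^2\|(1-\Pi_j)\varphi_j\|^2\\
&\le(1-\gamma_i')c_j^2\|\Pi_j\varphi_j\|^2\le(1-\gamma_i')\|\Pi_jW_M\varphi_j\|^2 .
\end{align*}
Equivalently, $\|\Pi_jW_M\varphi_j\|^2\ge\gamma_i'\|W_M\varphi_j\|^2$. For the finitely many remaining $j$ we have $\|(1-\Pi_j)W_M\varphi_j\|\le K^2\jp j^2$. Therefore
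\[
\sum_j\|\Pi_jW_M\chi_ju\|^2\ge\gamma_i'\sum_j\|W_M\chi_ju\|^2-C .
\]
Take square roots, and use \eqref{eq:commutator} to exchange $W_M$ and $\chi_j$ on both sides.
\end{proof}

\begin{proposition}\label{pr:apriori}
Let $\cO_i$ be $(\gamma_i,\kappa,R)$-thick, let $\|f\|=1$, and put
\[
u_i=U(t_i)f,\qquad\omega=\sum_{i=1}^k\|u_i\|_{L^2(\cO_i)} .
\]
Then, for all $M\ge1$ and $r\ge1$,
\begin{gather}
\|W_Mu_1\|\le C(1+M\omega),\label{eq:regular}\\
\|u_1\|_{L^2(|x|>r)}+\|\widehat{u_1}\|_{L^2(|\xi|>r)}\le C(r^{-2}+\omega).\label{eq:tight}
\end{gather}
\end{proposition}

\begin{proof}
Set $v=w_M(H)f$, $N=\|v\|$, $A=1+\Lambda+M\omega$ and $\widetilde u_i=\ind_{\cO_i^c}u_i$. Since $U(t_i)v=w_M(H)u_i$, estimate \eqref{eq:resolvent} gives
\[
\|U(t_i)v-W_M\widetilde u_i\|\le A .
\]
In particular $\|W_M\widetilde u_i\|$ differs from $N$ by at most $A$. Lemma~\ref{le:weighted} applied to $\widetilde u_i$ yields
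\[
\|Q_KU(t_i)v\|\ge\sqrt{\gamma_i'}\,N-C(A+N^{1/2}).
\]
Together with \eqref{eq:orth}, this implies
\[
\Big(\sum_i\gamma_i'\Big)^{1/2}N\le(1+\theta)^{1/2}N+C(A+N^{1/2}).
\]
By \eqref{eq:gap} we get $N\le CA$. Hence both $\|W_Mu_1\|$ and $\|W_M\widetilde u_1\|$ are at most $C(1+M\omega)$. This proves \eqref{eq:regular}. Taking $M=r^2$ gives the bound for $\widehat{u_1}$ in \eqref{eq:tight}.

For the other bound let $r\ge j_0$ and $M=K^2r^2$. By Lemma~\ref{le:fraction} and \eqref{eq:commutator},
\begin{align*}
\gamma_1'\|\widetilde u_1\|^2_{L^2(|x|>r+\sqrt d)}
&\le\sum_{|j|\ge r}\|\Pi_j\chi_j\widetilde u_1\|^2\\
&\le\frac4{M^2}\sum_j\|W_M\chi_j\widetilde u_1\|^2\le C(M^{-1}+\omega)^2 .
\end{align*}
Since $\|u_1-\widetilde u_1\|\le\omega$, this proves \eqref{eq:tight} for large $r$. For bounded $r$ it is trivial.
\end{proof}

The operator $\ind_{\{|x|\le r\}}\ind_{\{|D|\le r\}}$ is compact, so \eqref{eq:tight} has the following consequence.

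\begin{corollary}\label{co:compact}
Let $\cO_{i,n}$ be $(\gamma_i,\kappa,R)$-thick sets. If $\|f_n\|=1$ and $\|U(t_i)f_n\|_{L^2(\cO_{i,n})}\to0$ for each $i$, then a subsequence of $(f_n)$ converges in $L^2$.
\end{corollary}

\section{Proof of the main results}\label{sec:proof}

\subsection{Proof of Theorem~\ref{th:main}}

We use the following form of unique continuation.

\begin{theorem}[\cite{FG,JK}]\label{th:ucp}
Let $W\in L^\infty(\R^d;\R)$. If $f\in H^2_{loc}(\R^d)$ solves $-\Delta f+Wf=0$ and vanishes on a set of positive measure, then $f=0$.
\end{theorem}

Indeed, $f$ has a zero of infinite order by \cite{FG}, and then it vanishes identically by \cite{JK}. The cases $d\le2$ follow from $d=3$ by adding variables.

Take $\kappa_0$ as in Section~\ref{sec:compact}. Given $(\gamma_i,\kappa,R)$-thick sets $\cO_i$, consider the closed subspace
\[
\cK=\{f\in L^2:\ U(t_i)f=0\text{ a.e. on }\cO_i\text{ for }i=1,\dots,k\}.
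\]
We first show that $\cK=\{0\}$. By Corollary~\ref{co:compact} its unit sphere is compact, so $\dim\cK<\infty$. If $f\in\cK$, we may let $M\to\infty$ in \eqref{eq:regular}, with $\omega=0$, and obtain $U(t_1)f\in H^2$. As $H^2$ is the domain of $H$, the function $f$ and all the $U(t_i)f$ belong to $H^2$.

The first and second derivatives of an $H^2$ function vanish almost everywhere on its zero set. Hence
\[
U(t_i)Hf=(-\Delta+V)U(t_i)f=0\qquad\text{a.e. on }\cO_i ,
\]
that is, $H\cK\subset\cK$. If $\cK\ne\{0\}$, it therefore contains an eigenfunction $f$ of $H$. Then $U(t_1)f$ is a nonzero multiple of $f$, so $f$ vanishes on $\cO_1$. This contradicts Theorem~\ref{th:ucp}.

Suppose now that no constant $C$ works in \eqref{eq:obs} for all $(\gamma_i,\kappa,R)$-thick sets. Then there are sets $\cO_{i,n}$ and unit vectors $f_n$ as in Corollary~\ref{co:compact}. Passing to a subsequence, $f_n\to f$ in $L^2$ with $\|f\|=1$, and $\ind_{\cO_{i,n}}\to a_i$ weak-$*$ in $L^\infty$. We have $0\le a_i\le1$, and the mean of $a_i$ over $B(x,\kappa/|x|)$ is at least $\gamma_i$ for $|x|\ge R$. So the set $\cO_i=\{a_i>0\}$ is $(\gamma_i,\kappa,R)$-thick. Moreover
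\[
\int a_i|U(t_i)f|^2=\lim_n\int_{\cO_{i,n}}|U(t_i)f_n|^2=0 .
\]
Thus $f$ lies in the space $\cK$ of these sets, which we have shown to be trivial. This contradiction completes the proof. \qed

\subsection{Proof of Corollary~\ref{co:cores}}
Let $\kappa_0$ be given by Theorem~\ref{th:main} for $V=0$, $t_1=0$, $t_2=1/2$ and $\gamma_1=\gamma_2=2/3$. Put $\varepsilon_d=\kappa_0^d/3$. For $|x|\ge1$, an $\varepsilon_d$-thin set occupies at most one third of $B(x,\kappa_0/|x|)$. So the complements of $E\cup B(0,R)$ and $F\cup B(0,R)$ are $(2/3,\kappa_0,R+2)$-thick. Apply \eqref{eq:obs} to $e^{-\frac i2|x|^2}f$ and use \eqref{eq:free}. \qed

\subsection{Proof of Corollary~\ref{co:svw}}
Suppose $k(1-\varepsilon)>1$. Let $\kappa_0$ be given by Theorem~\ref{th:main} for $V=0$, $t_j=j$ and $\gamma_j=1-\varepsilon$, and put $s=\kappa_0^{-1/2}$. If $E_j$ is $\varepsilon$-thin, then $s^{-1}E_j^c$ is $(1-\varepsilon,\kappa_0,1)$-thick. Applying \eqref{eq:obs} to $f(s\,\cdot)$ gives the claim with $\tau=s^2$.

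Suppose $k(1-\varepsilon)<1$, and choose $\gamma$ with $1-\varepsilon<\gamma<1/k$. Take the sets $\cO_j$ of Theorem~\ref{th:sharp} with all $\gamma_j=\gamma$. Their complements satisfy the thinness condition for $|x|\ge R$, say. The proof in Section~\ref{sec:free} shows that in this case \eqref{eq:obs} still fails after adding the ball $B(0,R+1)$ to each $\cO_j$; see Proposition~\ref{pr:sub}. The complements of the enlarged sets are $\varepsilon$-thin. \qed

\subsection{Proof of Corollary~\ref{co:time}}
We may assume that $I$ is bounded. Choose $\gamma>0$ smaller than the fine density of $\cO$, and an integer $k>1/\gamma$. By continuity of translations in $L^1$, there are $t_1<\dots<t_k$ close to $0$ such that $J=\bigcap_i(I-t_i)$ has positive measure. For every $\kappa$ the set $\cO$ is $(\gamma,\kappa,R)$-thick for some $R$. So Theorem~\ref{th:main}, applied to $U(s)f$, gives
\[
\|f\|^2\le C\sum_i\|U(s+t_i)f\|_{L^2(\cO)}^2\qquad\text{for all }s\in\R .
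\]
Integrate over $s\in J$. \qed

\section{Cubic chirps and free groups}\label{sec:free}

We now prove Theorem~\ref{th:sharp}, using only the results of Section~\ref{sec:focus}. For $0<\gamma<1$ let
\[
A_\gamma=\{e^{2\pi is}:0\le s\le\gamma\},\qquad
\cO(\gamma)=\{x\in\R^d:\ e^{i|x|^3}\in A_\gamma\}.
\]
This radial set has fine density $\gamma$. Indeed, for $y=x+\kappa z/|x|$ with $|z|\le1$,
\[
|y|^3=|x|^3+3\kappa\,x\cdot z+O_\kappa(1/|x|).
\]
By the Riemann--Lebesgue lemma, the mean of $e^{il|y|^3}$ over $B(x,\kappa/|x|)$ tends to zero for each integer $l\ne0$. So $e^{i|y|^3}$ becomes equidistributed on the circle.

\begin{proposition}\label{pr:sub}
If $\gamma_1+\dots+\gamma_k<1$ and $R>0$, then \eqref{eq:obs} fails for $\cO_i=\cO(\gamma_i)\cup B(0,R)$.
\end{proposition}

The proof uses two classes of bounded sequences in $L^2$. We call $(f_n)$
\begin{itemize}
\item \emph{fast} if $\sum_j\|(1-\Pi_j^K)\chi_jf_n\|^2\to0$ for every $K$;
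\item \emph{slow} if $f_n\rightharpoonup0$ and $\lim_{K\to\infty}\limsup_n\|Q_Kf_n\|=0$.
\end{itemize}

\begin{lemma}\label{le:pingpong}
Let $(f_n)$ be fast and $(g_n)$ be slow. Then:
\begin{enumerate}
\item[(i)] $\jp{f_n,g_n}\to0$;
\item[(ii)] $(U(t)f_n)$ is slow for every $t\ne0$;
\item[(iii)] $g_n\to0$ in $L^2_{loc}$;
\item[(iv)] $(e^{il|x|^3}g_n)$ is fast for every integer $l\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For every $K$ we have
\[
f_n-Q_K^*Q_Kf_n=\sum_j\chi_j(1-\Pi_j)\chi_jf_n\to0\quad\text{in }L^2 .
\]
So $\limsup|\jp{f_n,g_n}|\le C\limsup\|Q_Kg_n\|$, which proves (i). In the same way,
\[
\limsup\|f_n\|_{H^{-1}}\le C/K,\qquad
\limsup\|Q_KU(t)f_n\|\le C\|Q_KU(t)Q_K^*\| .
\]
The first bound uses Corollary~\ref{co:orth} and shows that $f_n\rightharpoonup0$. The second, with the same corollary, then gives (ii).

The operator $(1-\Pi_j)\chi_j$ is compact, so $\limsup\|\chi_jg_n\|\le\limsup\|Q_Kg_n\|$ for every $K$. This proves (iii).

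For (iv), take $\widetilde\chi\in C_c^\infty$ with $0\le\widetilde\chi\le1$ and $\widetilde\chi=1$ on $[-1,1]^d$. Given $K$ and $K'$, put
\[
L_j=(1-\Pi_j^K)\,e^{il|x|^3}\,\widetilde\chi(x-j)\,(1-\Pi_j^{K'}).
\]
Integrate by parts once in $\jp{L_j\varphi,\psi}$, using
\[
e^{il|x|^3}=\frac{x\cdot\nabla e^{il|x|^3}}{3il|x|^3}.
\]
The coefficient is $O(|j|^{-2})$ on the support of $\widetilde\chi(x-j)$. A derivative falling on either band-limited factor costs $O_{K,K'}(|j|)$. Hence $\|L_j\|\to0$ as $|j|\to\infty$. Now
\[
\sum_j\|(1-\Pi_j^K)\chi_je^{il|x|^3}g_n\|^2\le2\sum_j\|L_j\chi_jg_n\|^2+2\|Q_{K'}g_n\|^2 .
\]
The first sum on the right tends to zero by (iii) and the decay of $\|L_j\|$. Letting $K'\to\infty$ proves (iv).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:sub}]
Let $\mathbb F$ be the free group with generators $z_1,\dots,z_k$. Let $\pi$ be its unitary representation on $L^2$ defined by
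\[
\pi(z_i)=U(-t_i)\,e^{i|x|^3}\,U(t_i).
\]
Pick $t_0\notin\{t_1,\dots,t_k\}$ and $\varphi\in C_c^\infty$ with $\|\varphi\|=1$, and put $f_n=U(-t_0)(e^{inx_1}\varphi)$. The sequence $(e^{inx_1}\varphi)$ is fast, so $(U(t_i)f_n)$ is slow for every $i\ge1$.

Let $w\ne e$ be a reduced word. Induction on its number of blocks, using (ii) and (iv), describes the sequence $(U(t_i)\pi(w)f_n)$:
\begin{itemize}
\item if $w$ does not begin with a power of $z_i$, it is slow;
\item if $w$ begins with a power of $z_i$, it is a slow sequence multiplied by $e^{il|x|^3}$ with $l\ne0$, and hence it is fast.
\end{itemize}
By (i), applied at the time corresponding to the first letter of $w$, we get $\jp{\pi(w)f_n,f_n}\to0$. Therefore every finitely supported $p:\mathbb F\to\mathbb C$ satisfies
\begin{equation}\label{eq:regularrep}
\|\pi(p)f_n\|\to\|p\|_{\ell^2(\mathbb F)},\qquad\text{where }\pi(p)=\sum_wp(w)\pi(w).
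\end{equation}
By (iii), we also have $U(t_i)\pi(p)f_n\to0$ in $L^2_{loc}$ for every $i$.

Choose open arcs $A_i'\supset A_{\gamma_i}$ whose normalized lengths add up to less than one. Choose continuous functions $0\le\psi_i\le1$ on the circle, equal to $1$ on $A_{\gamma_i}$ and supported in $A_i'$. Let $\mathbb F$ act on $\ell^2(\mathbb F)$ by left translations, and let $\operatorname{tr}$ be the canonical trace on the von Neumann algebra it generates. The spectral distribution of $z_i$ with respect to $\operatorname{tr}$ is uniform on the circle. So the projections $q_i=\ind_{A_i'}(z_i)$ satisfy
\[
\operatorname{tr}(q_1\vee\dots\vee q_k)\le\sum_i\operatorname{tr}q_i<1 .
\]
Hence there is a unit vector $\zeta\in\ell^2(\mathbb F)$ with $q_i\zeta=0$ for all $i$, and so $\psi_i(z_i)\zeta=0$.

Given $\varepsilon>0$, take a finitely supported unit vector $p$ with $\|p-\zeta\|_{\ell^2}\le\varepsilon$, and let $F_n=\pi(p)f_n$. Then $\|F_n\|\to1$. Approximating $\psi_i$ uniformly by trigonometric polynomials and using \eqref{eq:regularrep}, we obtain
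\[
\|U(t_i)F_n\|_{L^2(\cO(\gamma_i))}\le\|\psi_i(\pi(z_i))F_n\|\longrightarrow\|\psi_i(z_i)p\|_{\ell^2}\le\varepsilon .
\]
Also $\|U(t_i)F_n\|_{L^2(B(0,R))}\to0$. As $\varepsilon$ is arbitrary, \eqref{eq:obs} fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
Let $B$ be the given ball. If $\sum\gamma_i<1$, we take $\cO_i=\cO(\gamma_i)\cup B$ and apply Proposition~\ref{pr:sub}.

If $\sum\gamma_i=1$, put $\cO_i^m=\cO((1-\frac1m)\gamma_i)\cup B$ for $m\ge2$. These sets increase with $m$. By Proposition~\ref{pr:sub} there are unit vectors $F_m$ with $\|U(t_i)F_m\|_{L^2(\cO_i^m)}\le1/m$ for all $i$. Choose radii $0=R_1<R_2<\dots$, tending to infinity, such that $\|U(t_i)F_m\|_{L^2(|x|\ge R_m)}\le1/m$ for all $i$ and all $m\ge2$. Define
\[
\cO_i=\bigcup_{m\ge2}\cO_i^m\cap\{R_{m-1}\le|x|<R_m\}.
\]
This set is radial and contains $B$. For each $m$ it contains $\cO_i^m$ outside a ball, and it is contained in $\cO(\gamma_i)\cup B$ when $\gamma_i<1$. So it has fine density $\gamma_i$. Finally $\cO_i\cap B(0,R_m)\subset\cO_i^m$, which gives $\|U(t_i)F_m\|_{L^2(\cO_i)}\le2/m$. Hence \eqref{eq:obs} fails.
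\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} W.~O. Amrein and A.~M. Berthier, \emph{On support properties of $L^p$-functions and their Fourier transforms}, J. Funct. Anal. \textbf{24} (1977), 258--267.

\bibitem{BLR} C. Bardos, G. Lebeau and J. Rauch, \emph{Sharp sufficient conditions for the observation, control, and stabilization of waves from the boundary}, SIAM J. Control Optim. \textbf{30} (1992), 1024--1065.

\bibitem{Be} M. Benedicks, \emph{On Fourier transforms of functions supported on sets of finite Lebesgue measure}, J. Math. Anal. Appl. \textbf{106} (1985), 180--183.

\bibitem{DF} P. D'Ancona and D. Fiorletta, \emph{A dynamical Amrein--Berthier uncertainty principle}, arXiv preprint, 2025.

\bibitem{FG} D.~G. de Figueiredo and J.-P. Gossez, \emph{Strict monotonicity of eigenvalues and unique continuation}, Comm. Partial Differential Equations \textbf{17} (1992), 339--346.

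\bibitem{GJ} S. Ghobber and P. Jaming, \emph{The Logvinenko--Sereda theorem for the Fourier--Bessel transform}, Integral Transforms Spec. Funct. \textbf{24} (2013); arXiv:1205.2268.

\bibitem{HS} S. Huang and A. Soffer, \emph{Uncertainty principle, minimal escape velocities, and observability inequalities for Schr\"odinger equations}, Amer. J. Math. \textbf{143} (2021).

\bibitem{Ja} P. Jaming, \emph{Nazarov's uncertainty principles in higher dimension}, J. Approx. Theory \textbf{149} (2007), 30--41.

\bibitem{JK} D. Jerison and C.~E. Kenig, \emph{Unique continuation and absence of positive eigenvalues for Schr\"odinger operators}, Ann. of Math. \textbf{121} (1985), 463--494.

\bibitem{Ko} O. Kovrizhkin, \emph{The uncertainty principle for certain densities}, 2003.

\bibitem{KNS} A. Kulikov, F. Nazarov and M. Sodin, \emph{Fourier uniqueness and non-uniqueness pairs}, J. Math. Phys. Anal. Geom. \textbf{21} (2025).

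\bibitem{LY} K. Le Balc'h and J. Yu, \emph{Application of uncertainty principles for decaying densities to the observability of the Schr\"odinger equation}, arXiv:2602.18371.

\bibitem{Na} F.~L. Nazarov, \emph{Local estimates for exponential polynomials and their applications to inequalities of the uncertainty principle type}, Algebra i Analiz \textbf{5} (1993), no.~4, 3--66.

\bibitem{SVW} C. Shubin, R. Vakilian and T. Wolff, \emph{Some harmonic analysis questions suggested by Anderson--Bernoulli models}, Geom. Funct. Anal. \textbf{8} (1998), 932--964.

\bibitem{WWZ} G. Wang, M. Wang and Y. Zhang, \emph{Observability and unique continuation inequalities for the Schr\"odinger equation}, J. Eur. Math. Soc. \textbf{21} (2019), 3513--3572.

\bibitem{WW} M. Wang and Y. Wang, \emph{The Shubin--Vakilian--Wolff uncertainty principle at half density}, arXiv:2609.13958.

\bibitem{Zw} M. Zworski, \emph{Semiclassical Analysis}, Graduate Studies in Mathematics 138, Amer. Math. Soc., 2012.

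\end{thebibliography}

\end{document}
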